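\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}

\DeclareMathOperator{\SPl}{SPl}
\DeclareMathOperator{\crs}{crs}

\title{The limit of the superplancherel measure by coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supercharacters of the upper unitriangular group give rise to a Plancherel-type measure on set partitions. De Stavola found the limit shape of a random set partition with this law by solving a variational problem on a space of measures. We give a short elementary proof of his theorem, in which the arcs of the partition are drawn one at a time by tossing a coin. The proof also places every arc within logarithmic distance of the limit shape, and gives error terms for the dimension and the number of crossings.
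\end{abstract}

\section{Introduction}
Fix a prime power $q$, and let $U_n$ be the group of $n\times n$ upper unitriangular matrices over the field with $q$ elements. Classifying the irreducible characters of these groups is a wild problem. Andr\'e \cite{An} and Yan \cite{Yan} found a tractable substitute in certain sums of irreducible characters, called supercharacters in the general framework of Diaconis and Isaacs \cite{DI}. We work with the version due to Bergeron and Thiem \cite{BT}, which has one supercharacter $\chi^\pi$ for each set partition $\pi$ of $[n]=\{1,\ldots,n\}$. Its degree and norm are governed by the number of arcs $d(\pi)$, their total length $\dim(\pi)$, and the number of crossings $\crs(\pi)$.
\smallskip

Chern, Diaconis, Kane and Rhoades \cite{CDKR1,CDKR2} obtained moments and limit laws for the dimension and the crossings of a uniform set partition. Representation theory suggests a second distribution, the Plancherel measure, which for the symmetric group leads to the limit shape of Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK}. De Stavola \cite{DS} introduced its analogue for supercharacters, the \emph{superplancherel measure} $\SPl_n$. He encoded a set partition $\pi$ as a measure $\mu_\pi$ on $[0,1]^2$ and proved the following theorem, where $\Omega$ is the uniform measure of mass $1/2$ on the segment $\{(x,1-x):0\leq x\leq 1/2\}$.

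\begin{theorem}[{\cite[Theorem 1.1]{DS}}]\label{main}
Let $\pi_1,\pi_2,\ldots$ be random set partitions on a common probability space, where $\pi_n$ has law $\SPl_n$. Then, almost surely, $\mu_{\pi_n}\to\Omega$ in the weak* topology.
\end{theorem}

Thus $\pi_n$ resembles the partition $\{\{1,n\},\{2,n-1\},\ldots\}$. The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The proof also sharpens \cite[Corollary 1.2]{DS}:

\begin{corollary}\label{statistics}
In the setting of Theorem \ref{main}, almost surely
\[\dim(\pi_n)=\frac{n^2}{4}+O(n\log n),\qquad \crs(\pi_n)=O(n\log n).\]
\end{corollary}

The argument of \cite{DS} (see also \cite{DSthesis}), the only earlier one we know, approximates $\log\SPl_n(\pi)$ by an entropy functional of $\mu_\pi$ and identifies the unique optimiser by a rearrangement. It then proves that the functional is continuous on a compact space of measures, and ends with a union bound over all set partitions.

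We need none of these steps. We let $i=1,2,\ldots$ in turn look for a partner among $n,n-1,\ldots$, accepting each available one with probability $1-1/q$. At most $i-1$ partners are unavailable and only $O(\log n)$ are refused, so the partner of $i$ is at least $n-i-O(\log n)$. A reflection gives the opposite inequality, and what remains is a Riemann sum.
\smallskip

Both ingredients have precedents. Our construction is a row by row reading of the matrix interpretation of $\SPl_n$ in \cite[Section 3.3]{DS}, which is used there for simulation but not for the limit shape. The count in the proof of Proposition \ref{law} is the one made there, and we redo it in full. The same weights appear in Haglund's enumeration of matrices \cite[Theorem 1]{Ha} by the $q$-rook statistic of Garsia and Remmel \cite{GR}. The construction is also a triangular analogue of the $q$-shuffle for Mallows permutations \cite{GO1}, and for those permutations it is a known technique to bound displacements by geometric random variables, see \cite[Remark 5.2]{GO2} and \cite[Section 3]{BP}. Our contribution is the observation that this technique yields Theorem \ref{main} directly.

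\subsection{Outline of the paper}
Section \ref{preliminaries} contains the definitions. In Section \ref{construction} we generate $\SPl_n$ by coin tossing and locate the arcs. In Section \ref{convergence} we deduce Theorem \ref{main} and Corollary \ref{statistics}.

\section{Preliminaries}\label{preliminaries}
\subsection{Set partitions}
We write $\pi\vdash[n]$ for a set partition of $[n]$. An \emph{arc} of $\pi$ is a pair $(i,j)$, with $i<j$, of consecutive elements of a block; $i$ is its \emph{left end} and $j$ its \emph{right end}. Let $D(\pi)$ be the set of arcs. The map $\pi\mapsto D(\pi)$ is a bijection onto the sets of pairs $i<j$ in $[n]$ with distinct left ends and distinct right ends: such pairs link up into increasing paths, which are the blocks. We set
\[d(\pi)=|D(\pi)|,\qquad \dim(\pi)=\sum_{(i,j)\in D(\pi)}(j-i).\]
Two arcs $(i,j)$ and $(k,l)$ with $i<k<j<l$ form a \emph{crossing}, and $\crs(\pi)$ is the number of crossings.

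\subsection{Superplancherel measure}
By definition, $\SPl_n(\pi)=\chi^\pi(1)^2/\bigl(|U_n|\,\langle\chi^\pi,\chi^\pi\rangle\bigr)$, where $\langle\cdot,\cdot\rangle$ is the usual inner product of characters. The degree \cite{BT} and the norm \cite{BBT} are
\[\chi^\pi(1)=(q-1)^{d(\pi)}q^{\dim(\pi)-d(\pi)},\qquad \langle\chi^\pi,\chi^\pi\rangle=(q-1)^{d(\pi)}q^{\crs(\pi)}.\]
Since $|U_n|=q^{\binom n2}$, the measure is
\begin{equation}\label{formula}
\SPl_n(\pi)=(q-1)^{d(\pi)}q^{-T(\pi)},\qquad\text{where}\quad T(\pi)=\binom n2-2\bigl(\dim(\pi)-d(\pi)\bigr)+\crs(\pi).
\end{equation}
This formula, which is also the starting point of the proof in \cite{DS}, is all that we use from representation theory.

\subsection{Set partitions as measures}
For $\pi\vdash[n]$, the measure $\mu_\pi$ spreads mass $1/n$ uniformly over each of the squares
\[A_{i,j}=\Bigl[\frac{i-1}{n},\frac in\Bigr]\times\Bigl[\frac{j-1}{n},\frac jn\Bigr],\qquad (i,j)\in D(\pi).\]
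The weak* convergence $\mu_{\pi_n}\to\Omega$ means that, for every continuous $f\colon[0,1]^2\to\mathbb R$,
\[\int f\,d\mu_{\pi_n}\longrightarrow\int f\,d\Omega=\int_0^{1/2}f(x,1-x)\,dx.\]

\section{A construction of the superplancherel measure}\label{construction}
\subsection{Drawing the arcs}
Take a coin which shows heads with probability $1-1/q$ and tails with probability $1/q$, all tosses being independent. Start with no arcs, and perform the following turn for $i=1,\ldots,n$.
\begin{description}
\item[Turn $i$.] Examine the candidates $j=n,n-1,\ldots,i+1$ in this order. Skip $j$ if it is already the right end of an arc. Otherwise toss the coin for the pair $(i,j)$: on heads draw the arc $(i,j)$ and end the turn, and on tails move to the next candidate. If the candidates run out, the turn draws no arc.
\end{description}
The arcs drawn have distinct left ends and distinct right ends, so they define a set partition of $[n]$.

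\begin{proposition}\label{law}
This random set partition has law $\SPl_n$.
\end{proposition}
\begin{proof}
Fix $\pi\vdash[n]$. Exactly one run of the procedure produces $\pi$, namely the one in which a toss shows heads when its pair is in $D(\pi)$ and tails otherwise. In this run a pair $(i,j)$ with $i<j$ receives no toss if and only if at least one of the following holds:
\begin{itemize}
\item[(a)] $(i,l)\in D(\pi)$ for some $l>j$, so that turn $i$ ends before reaching $j$;
\item[(b)] $(k,j)\in D(\pi)$ for some $k<i$, so that $j$ is already a right end.
\end{itemize}
An arc $(u,v)$ accounts for $v-u-1$ pairs of type (a) and as many of type (b). Hence there are $\dim(\pi)-d(\pi)$ pairs of each type. The pairs of both types correspond to the pairs of arcs $(k,j),(i,l)$ with $k<i<j<l$, that is, to the crossings. By inclusion-exclusion the run has $T(\pi)$ tosses, of which $d(\pi)$ are heads. Its probability is
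\[(1-1/q)^{d(\pi)}(1/q)^{T(\pi)-d(\pi)}=(q-1)^{d(\pi)}q^{-T(\pi)}=\SPl_n(\pi).\qedhere\]
\end{proof}

\begin{figure}[ht]
\[\begin{array}{c|ccccc}
i\backslash j&2&3&4&5&6\\\hline
1&\mathrm a&\mathrm a&\mathrm a&\mathbf H&\mathbf T\\
2&&\mathrm a&\mathrm a&\mathrm{ab}&\mathbf H\\
3&&&\mathbf H&\mathrm b&\mathrm b\\
4&&&&\mathrm b&\mathrm b\\
5&&&&&\mathrm b
\end{array}\]
\caption{The run producing $\{\{1,5\},\{2,6\},\{3,4\}\}$, with each row read from right to left. A pair is marked by its toss or by its type. Here $\dim-d=6$ and $\crs=1$, so there are $15-12+1=4$ tosses.}
\end{figure}

\subsection{Locating the arcs}
\begin{defi}
Let $m\geq1$ be an integer. We call $\pi\vdash[n]$ \emph{$m$-narrow} if
\begin{itemize}
\item[(i)] every $i\in[n]$ with $i\leq(n-m)/2$ is the left end of an arc;
\item[(ii)] every arc $(i,j)$ satisfies $|i+j-(n+1)|<m$.
\end{itemize}
\end{defi}

\begin{proposition}\label{narrow}
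A set partition with law $\SPl_n$ is $m$-narrow with probability at least $1-2nq^{-m}$.
\end{proposition}
\begin{proof}
Generate the partition as above. A turn contains $m$ tails only if its first $m$ tosses are tails, which has probability at most $q^{-m}$. So, outside an event of probability at most $nq^{-m}$, every turn has at most $m-1$ tails. Turn $i$ also skips at most $i-1$ candidates, one for each earlier turn, and therefore passes over at most $i+m-2$ candidates in all.

If turn $i$ draws no arc, it passes over all $n-i$ candidates. Then $n-i\leq i+m-2$, so $i>(n-m)/2$, which proves (i). If it draws $(i,j)$, it passes over $n-j$ candidates. Then $n-j\leq i+m-2$, so
\[i+j-(n+1)>-m.\]

The reflection $x\mapsto n+1-x$ of $[n]$ sends an arc $(i,j)$ to $(n+1-j,n+1-i)$. It preserves $d$, $\dim$ and $\crs$, hence $\SPl_n$ by \eqref{formula}, and it changes the sign of $i+j-(n+1)$. Thus, outside a second event of probability at most $nq^{-m}$, every arc also satisfies $i+j-(n+1)<m$.
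\end{proof}

\section{Convergence in the weak* topology}\label{convergence}
\begin{proof}[Proof of Theorem \ref{main}]
For $n\geq2$ put $m=\lceil3\log_qn\rceil$, so that $2nq^{-m}\leq2/n^2$. By Proposition \ref{narrow} and the Borel--Cantelli lemma, almost surely $\pi_n$ is $m$-narrow for all large $n$. Fix such an outcome and let $n$ be large.

Let $L$ be the set of left ends of $\pi_n$. It contains every $i\in[n]$ with $i\leq(n-m)/2$ by (i), and its elements are less than $(n+m)/2$ because (ii) gives $2i<i+j\leq n+m$. Hence
\begin{equation}\label{left ends}
\text{$L$ and $\{1,\ldots,\lfloor n/2\rfloor\}$ differ in at most $m$ elements.}
\end{equation}
Again by (ii), for each arc $(i,j)$ the whole square $A_{i,j}$ lies within distance $m/n$ of the point $(i/n,1-i/n)$ in the maximum norm. So if $f$ is continuous on $[0,1]^2$, with modulus of continuity $\omega_f$ for this norm, then
\[\biggl|\int f\,d\mu_{\pi_n}-\frac1n\sum_{i=1}^{\lfloor n/2\rfloor}f\Bigl(\frac in,1-\frac in\Bigr)\biggr|\leq\omega_f\Bigl(\frac mn\Bigr)+\frac mn\|f\|_\infty.\]
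The right-hand side tends to $0$, and the Riemann sum on the left tends to $\int_0^{1/2}f(x,1-x)\,dx=\int f\,d\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{statistics}]
Keep the notation of the previous proof. By (ii), the length of an arc $(i,j)$ differs from $n+1-2i$ by less than $m$. Since $|n+1-2i|\leq n$ and $\sum_{i=1}^{\lfloor n/2\rfloor}(n+1-2i)=\lfloor n^2/4\rfloor$, it follows from \eqref{left ends} that
\[\bigl|\dim(\pi_n)-\lfloor n^2/4\rfloor\bigr|\leq2mn.\]
If two arcs $(i,j)$ and $(k,l)$ satisfy $i<k<j<l$, then $0<k-i<(k+l)-(i+j)<2m$ by (ii). A crossing is determined by its two left ends, so $\crs(\pi_n)\leq2mn$. As $m=O(\log n)$, both estimates follow.
\end{proof}

\end{document}
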